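\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathsf{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp solvability of rough differential equations on manifolds]{Sharp solvability of rough differential equations on manifolds at every order of roughness}
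\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\v{e}lohl\'avek and \v{C}oupek describe rough differential equations on a manifold by sections of a natural bundle, and solve them for smooth sections and branched rough paths of regularity $p<3$. Here every $p\geq 1$ is treated, and the exact algebraic and H\"older conditions on the section are found. Let $N=\lfloor p\rfloor$ and $\beta_k=(p-k)/(N+1-k)$. If, for every $k\leq N$, the components of level $k$ are H\"older continuous with an exponent above $\beta_k$, then local solutions exist for all drivers if and only if the section satisfies an admissibility condition. The solutions are unique if these components are of class $\Lip^{1+\beta_k}$, so fewer than two derivatives suffice for every $p$. Both thresholds are optimal at every level, endpoints included. The same criterion decides solvability inside an arbitrary locally closed set, and it yields a characterization of invariant closed sets.
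\end{abstract}

\keywords{Branched rough path, Rough differential equation, Weil bundle, Optimal regularity, Viability}
\subjclass[2020]{60L20, 34A12, 58A32}

\maketitle
\tableofcontents

\section{Introduction}

This article determines which rough differential equations (RDEs) on a manifold can be solved for all branched rough paths of a given regularity $p\in[1,\infty)$, how regular their coefficients have to be, and which closed sets their solutions preserve.

\subsection{State of the art}

\subsubsection{RDEs in Euclidean space}
Equations $\mathrm{d}Y=V(Y)\,\mathrm{d}X$ with a driver of finite $p$-variation are the subject of Lyons' theory \cite{Lyo98}. For $p<3$, Davie \cite{Dav08} defined solutions by a local expansion. He proved existence for $V\in\Lip^\gamma$ with $\gamma>p-1$ and uniqueness for $V\in \Lip^p$, and he gave counterexamples for less regular $V$. The positive results hold for geometric rough paths of any regularity \cite{FV10}. The branched theory goes back to \cite{Gub10}. In these theorems, the number of derivatives required grows linearly with $p$.

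One can instead impose conditions on the coefficients of the expansion, as Lejay \cite{Lej12} did for $p<3$. For all $p$, Agabiti, Bonicelli, and Zambotti \cite{ABZ26} prove global a priori bounds when the elementary differentials of $V$ are Lipschitz below the top level and H\"older with an exponent above $p-\lfloor p\rfloor$ at the top level. They defer well-posedness to a companion paper.

\subsubsection{RDEs on manifolds}
Non-geometric drivers are handled with the help of a connection in \cite{ABCF22,Fer25} and of a group action in \cite{CEMM20}. Kern and Lyons \cite{KL23} construct local flows for H\"older rough paths of any order over a general Hopf algebra. Their input is a \emph{pseudo bialgebra map}, a morphism into smooth differential operators; see also \cite{Lej22}. Thus, for smooth coefficients, a morphism property is known to be sufficient for solvability.

Our starting point is the work \cite{BC26} of B\v{e}lohl\'avek and \v{C}oupek. They collect all coefficients of the expansion into a section of a natural bundle, called a \emph{rough velocity field}. For $p<3$, they prove existence and uniqueness for smooth fields that satisfy a relation called \emph{admissibility}. They leave open the extension to $p\geq3$, including the form of the admissibility condition.

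\subsubsection{Invariant sets}
For ordinary differential equations, solvability inside a set is characterized by Nagumo's theorem \cite{Nag42}. For geometric drivers, Coutin and Marie \cite{CM17} characterize invariant convex sets. For non-convex sets, their sufficient condition involves the vector fields outside the set. Invariant submanifolds are characterized for $p<3$ in \cite{Tap24} and \cite{BC26}.

\subsection{Current approach and description of results}
Let $N=\lfloor p\rfloor$. In a chart, a rough velocity field $f$ has components $f_u$ indexed linearly by the graded dual of the truncated Connes--Kreimer algebra. We call $f$ \emph{admissible on a set $K$} if, for each tree $a$, every point of $K$ lies on a curve in $K$ along which $f_u$ has the derivative $f_{au}$ whenever $|a|+|u|\leq N$. This makes sense for fields that are merely continuous. Suppose that the components of level $k$ are of class $\Lip^{\gamma_k}$, and put
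\[
  \beta_k=\frac{p-k}{N+1-k}\in[0,1),\qquad k=1,\dots,N.
\]
We prove the following for every $p\geq1$ and every locally closed $K$.
\begin{enumerate}[label=(\roman*)]
\item If $\gamma_k>\beta_k$ for all $k$, then local solutions in $K$ exist for all drivers and initial points if and only if $f$ is admissible on $K$. It is enough to test a single driver, which depends neither on $f$ nor on $K$ (Theorem~\ref{thm:main}).
\item If $f$ is admissible on $K$ and $\gamma_k\geq1+\beta_k$ for all $k$, then these solutions are unique (Theorem~\ref{thm:main}).
\item For drivers of dimension at least two, existence can fail as soon as $\gamma_k\leq\beta_k$ for one $k$, and uniqueness can fail as soon as $\gamma_k<1+\beta_k$ for one $k$ (Theorem~\ref{thm:sharp}).
\item For fields that satisfy (ii) on the whole manifold, a closed set is invariant if and only if finitely many vector fields are tangent to it (Theorem~\ref{thm:invariance}).
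\end{enumerate}
In particular, an admissible field of class $C^2$ has unique solutions however large $p$ is. The results also improve \cite{BC26} in the range $2\leq p<3$, where smoothness is replaced by $\Lip^{(p+1)/2}$ at the first level and $\Lip^{p-1}$ at the second.

At this regularity, the components of $f$ cannot be expanded by Taylor's formula in space. We factor each increment of the driver into one-parameter subgroups and expand only along the corresponding curves, where admissibility supplies the derivatives. A curve of weight $j$ moves a point by $\eps^j$, and it supplies no derivative of a level-$k$ component precisely when $j\geq N+1-k$. This is the origin of $\beta_k$. The field is never cut off, so no higher-order analogue of the rescaling in \cite{BC26} is needed.

Several ideas are borrowed. Comparing an increment with an ordinary differential equation that has the same truncated signature is the method of \cite{FV10}; see \cite{ZY24} for a branched version. The induction in Lemma~\ref{lem:discrete} and the logarithmic argument that concludes the uniqueness proof are Davie's \cite{Dav08}, and our counterexamples are in the spirit of his. The test driver is related to the notion of true roughness \cite[Chapter~6]{FH20}.

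\subsection{Organization of the article}
Sections~\ref{sec:brp} and~\ref{sec:rvf} introduce the drivers and the fields. Section~\ref{sec:rde} contains the necessity of admissibility, existence, uniqueness, and the counterexamples. Invariant sets are the topic of Section~\ref{sec:inv}.

\subsection{Notation and conventions}
We fix $p\in[1,\infty)$, $N:=\lfloor p\rfloor$, and the dimension $n\geq1$ of the driver. Manifolds are smooth, finite-dimensional, and without boundary. For $\gamma=l+\alpha$ with an integer $l\geq 0$ and $\alpha\in(0,1]$, the class $\Lip^\gamma$ consists of the $C^l$ functions whose $l$th derivative is \emph{locally} $\alpha$-H\"older. For an interval $I$, we put $\Delta I:=\{(s,t)\in I^2:s\leq t\}$. The symbol $\lesssim$ denotes an inequality up to a constant factor.

\section{Branched rough paths}\label{sec:brp}

\subsection{The group of increments}\label{sec:group}
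We recall some standard algebra; see \cite{Gub10,HK15}. Let $\Fc$ be the set of rooted forests with labels in $\{1,\dots,n\}$ and at most $N$ vertices, including the empty forest $\emptyset$. Let $\Tc\subset\Fc$ be the set of trees, and let $|\tau|$ denote the number of vertices of $\tau$. The span $A$ of $\Fc$ is a graded commutative algebra under disjoint union, where products of degree above $N$ are set to zero. We write $\pi_l$ for the projection of $A$ onto the degrees at most $l$.

Let $\Uc=\bigoplus_{k=0}^N\Uc_k$ be the dual of $A$, with the dual basis $(e_\tau)$. The product dual to the Connes--Kreimer coproduct, with the pruned part on the left, makes $\Uc$ a graded associative algebra with unit $\one=e_\emptyset$. Again, products of degree above $N$ vanish. We write $|u|=k$ for $u\in\Uc_k$. The set
\[
  G:=\Big\{g=\sum_{\tau\in\Fc}g^\tau e_\tau:\ g^\emptyset=1,\ g^{\tau\tau'}=g^\tau g^{\tau'}\text{ whenever }|\tau|+|\tau'|\leq N\Big\}
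\]
is a nilpotent Lie group with global coordinates $(g^\tau)_{\tau\in\Tc}$. Its Lie algebra has the basis
\[
  \Ec:=\{e_\tau:\tau\in\Tc\}=\{a_1,\dots,a_d\}.
\]
By setting $h(g):=\langle g,h\rangle$, we identify $A$ with the polynomials on $G$ of weighted degree at most $N$. In particular, $G$ spans $\Uc$.

Let $\delta_\eps$ be the automorphism of $\Uc$ that multiplies $\Uc_k$ by $\eps^k$, and let $\|g\|:=\max_{\tau\in\Tc}|g^\tau|^{1/|\tau|}$. Then $\|\delta_\eps g\|=\eps\|g\|$, $\|gg'\|\lesssim\|g\|+\|g'\|$, and $|g^\tau|\leq\|g\|^{|\tau|}$ for every forest $\tau$.

For $a\in\Ec$, define $D_a:A\to A$ by $\langle u,D_ah\rangle=\langle au,h\rangle$. Then $D_ah(g)$ is the derivative of $h(\exp(ra)g)$ at $r=0$, and $D_a$ lowers degrees by $|a|$. Consequently,
\begin{equation}\label{eq:leibniz}
  D_a(hh')=\pi_{N-|a|}\,(h\,D_ah'+h'D_ah),\qquad h,h'\in A.
\end{equation}

\begin{lemma}\label{lem:factor}
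Every $g\in G$ can be written uniquely as $g=\exp(r_1a_1)\cdots\exp(r_da_d)$, and $|r_i|\lesssim\|g\|^{|a_i|}$.
\end{lemma}

\begin{proof}
The coordinate of the product that corresponds to $a_i$ equals $r_i$ plus a polynomial in those $r_l$ with $|a_l|<|a_i|$. This polynomial is homogeneous of degree $|a_i|$ when $r_l$ is given the weight $|a_l|$. Both claims follow by induction on $|a_i|$.
\end{proof}

\subsection{Rough paths}
A \emph{control} on $[S,T]$ is a continuous superadditive function $\omega:\Delta[S,T]\to[0,\infty)$ that vanishes on the diagonal.

\begin{definition}
A \emph{(branched) rough path} of regularity $p$ with control $\omega$ is a map $X:\Delta[S,T]\to G$ such that $X_{st}=X_{ss'}X_{s't}$ for $s\leq s'\leq t$ and $\|X_{st}\|\lesssim\omega(s,t)^{1/p}$.
\end{definition}

Several of our drivers consist of shrinking loops.

\begin{lemma}\label{lem:loops}
Let $\ell:[0,1]\to G$ be Lipschitz in coordinates, with $\ell(0)=\ell(1)=\one$. Let $\eps_i>0$ satisfy $\sum_{i\geq1}\eps_i^p<\infty$, and put $t_i:=\sum_{l\geq i}\eps_l^p$. Define $x(0):=\one$ and $x(t_{i+1}+\eps_i^pr):=\delta_{\eps_i}\ell(r)$ for $r\in[0,1]$. Then $X_{st}:=x(s)^{-1}x(t)$ is a rough path on $[0,t_1]$ with control $t-s$.
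\end{lemma}

\begin{proof}
We have $\|\ell(r)^{-1}\ell(r')\|\lesssim|r'-r|^{1/N}\leq|r'-r|^{1/p}$. By scaling, $\|X_{st}\|\lesssim(t-s)^{1/p}$ on $[t_{i+1},t_i]$, uniformly in $i$. Since $x(t_i)=\one$ for all $i$, every increment is a product of at most two such increments over subintervals.
\end{proof}

\section{Rough velocity fields}\label{sec:rvf}

\subsection{Rough velocity bundles}
A \emph{rough velocity} at $y\in\R^m$ is an element $P\in A^m$ with constant term $y$. For a smooth map $\phi$ defined near $y$, put
\[
  \phi[P]:=\sum_{|\nu|\leq N}\frac{\partial^\nu\phi(y)}{\nu!}(P-y)^\nu,
\]
where the products are taken in $A$. By Taylor's formula, this is the only polynomial of weighted degree at most $N$ for which
\begin{equation}\label{eq:taylor}
  \phi(P(g))=\phi[P](g)+O(\|g\|^{N+1})\qquad\text{as }g\to\one,
\end{equation}
and the error is locally uniform in $P$. Hence $(\psi\circ\phi)[P]=\psi[\phi[P]]$.

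\begin{definition}
The \emph{rough velocity bundle} $R^N_nM$ of a manifold $M$ is obtained by gluing the rough velocities over the charts of $M$, with a transition map $\phi$ acting by $P\mapsto\phi[P]$. A \emph{rough velocity field} is a continuous section of $R^N_nM$.
\end{definition}

This is the Weil bundle of the algebra $A$; see \cite[Chapter~VIII]{KMS93}. For $N=2$ it is the bundle of \cite{BC26}, whose coordinates differ from ours by symmetry factors.

In a chart, a field $f$ has the \emph{components} $f_u(y):=\langle u,f(y)\rangle\in\R^m$, which are linear in $u\in\Uc$. Those with $u\in\Uc_k$ are said to be of \emph{level} $k$. Note that
\[
  f_\one(y)=y\qquad\text{and}\qquad f_g(y)=y+\sum_{\tau\neq\emptyset}g^\tau f_{e_\tau}(y),\quad g\in G.
\]
For $a\in\Ec$, the component $f_a$ is a vector field on $M$, because $a$ annihilates products of non-empty forests. The \emph{support} $\supp f$ is the closure of the set where some component of positive level is non-zero.

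\subsection{Regularity classes}

\begin{definition}
Let $\gamma=(\gamma_1,\dots,\gamma_N)$ with $\gamma_1\geq\dots\geq\gamma_N>0$. A rough velocity field is \emph{of class $\Lip^\gamma$} if, for each $k$, its components of level $k$ belong to $\Lip^{\gamma_k}$.
\end{definition}

After a change of chart, a component of level $k$ is a polynomial, with smooth coefficients, in the old components of levels at most $k$. The definition is therefore intrinsic, and this is why exponent sequences are always taken to be non-increasing. For $q\in[N,N+1]$, let $\beta(q)$ be the non-increasing sequence
\[
  \beta_k(q):=\frac{q-k}{N+1-k},\qquad k=1,\dots,N.
\]
We have $\beta_k(N+1)=1$. The property of these exponents that we shall use is
\begin{equation}\label{eq:beta}
  j\,\beta_k(q)\geq q-k\qquad\text{for every integer }j>N-k.
\end{equation}

\section{RDEs on manifolds}\label{sec:rde}

\subsection{Integral curves}

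\begin{definition}\label{def:curve}
Let $f$ be a rough velocity field on $M$ and let $X$ be a rough path with control $\omega$. A continuous path $Y$ in $M$, defined on a compact interval, is an \emph{integral curve of $f$ driven by $X$} if
\[
  Z(s,t):=Y_t-f_{X_{st}}(Y_s)=o(\omega(s,t))
\]
on every compact subinterval $J$ and in every chart that contains $Y(J)$. This means that for each $\kappa>0$, we have $|Z(s,t)|\leq\kappa\,\omega(s,t)$ for all $(s,t)\in\Delta J$ with $t-s$ small enough.
\end{definition}

By \eqref{eq:taylor} and $N+1>p$, the condition does not depend on the chart. By Lebesgue's number lemma, it suffices to verify it near each time. For $2\leq p<3$, the definition in \cite{BC26} asks for $Z=O(\omega^{3/p})$. Theorem~\ref{thm:main}(c) shows that the two definitions agree for the fields considered there.

\subsection{Admissible rough velocity fields}

\begin{definition}\label{def:adm}
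Let $a\in\Ec$. A continuous curve $c$ in $M$ is an \emph{$a$-curve} of $f$ if, in charts,
\begin{equation}\label{eq:adm}
  \frac{\mathrm d}{\mathrm dr}f_u(c(r))=f_{au}(c(r))\qquad\text{for all }u\in\Uc_k,\quad 0\leq k\leq N-|a|.
\end{equation}
The field $f$ is \emph{admissible on} $K\subseteq M$ if, for all $y\in K$ and $a\in\Ec$, there are $\rho>0$ and an $a$-curve $c:(-\rho,\rho)\to K$ with $c(0)=y$. If $K=M$, we simply call $f$ \emph{admissible}.
\end{definition}

For $u=\one$, equation \eqref{eq:adm} reads $\dot c=f_a(c)$. If the components of level below $N$ are $C^1$, then, by Peano's theorem, admissibility is equivalent to
\begin{equation}\label{eq:adm-smooth}
  (Df_u)f_a=f_{au},\qquad a\in\Ec,\quad |a|+|u|\leq N.
\end{equation}
For $N=2$, this is the condition of \cite{BC26}.

\begin{remark}
The notion of an $a$-curve is intrinsic. With $\pi=\pi_{N-|a|}$ and $P_r=f(c(r))$, equation \eqref{eq:adm} says that $\frac{\mathrm d}{\mathrm dr}\pi P_r=D_aP_r$. Now $\pi\phi[P]$ is a smooth function of $\pi P$, and its derivative in a direction $P'$ is $\pi\sum_i(\partial_i\phi)[P]\,P'^i$. For $P'=D_aP$, this equals $D_a\phi[P]$ by \eqref{eq:leibniz}.
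\end{remark}

\begin{example}\label{ex:classical}
Let $V_1,\dots,V_n$ be $C^{N-1}$ vector fields on $\R^m$, with elementary differentials $\Upsilon_\tau$. The equation $\mathrm dY=V(Y)\,\mathrm dX$ corresponds to $f(y)=y+\sum_{\tau\in\Tc}\Upsilon_\tau(y)\,\tau/\sigma(\tau)$, where $\sigma$ is the symmetry factor. This field is admissible, since \eqref{eq:adm-smooth} reduces to the classical rule that $(D\Upsilon_{\tau'})\Upsilon_\tau$ is obtained by grafting $\tau$ onto $\tau'$.
\end{example}

We now show that admissibility is necessary for solvability, with no assumption on $f$ beyond continuity.

\begin{theorem}\label{thm:necessity}
There is a rough path $X^*$ on an interval $[0,T^*]$, with control $t-s$ and depending only on $n$ and $p$, that has the following property. Let $f$ be a rough velocity field on a manifold $M$ and let $K\subseteq M$ be locally closed. Suppose that every $y\in K$ is the initial point of a $K$-valued integral curve driven by $X^*$ on some interval $[0,\rho]$, $\rho>0$. Then $f$ is admissible on $K$.
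\end{theorem}

A vector $v$ is \emph{contingent} to a subset $\Gamma$ of a Euclidean space at $z\in\Gamma$ if
\[
  \liminf_{r\downarrow0}r^{-1}\dist(z+rv,\Gamma)=0.
\]
We use Nagumo's theorem \cite{Nag42,Aub91} in the following form. \emph{Let $\Gamma$ be locally closed, and let $V$ be a continuous vector field on $\Gamma$ that is contingent to $\Gamma$ at every point. Then every point of $\Gamma$ is the initial point of a $C^1$ solution $[0,\rho)\to\Gamma$ of $\dot z=V(z)$, for some $\rho>0$.}

\begin{proof}[Proof of Theorem~\ref{thm:necessity}]
Choose $h_1=\one,h_2,\dots,h_L\in G$ that span $\Uc$. Let $\ell$ be a Lipschitz loop at $\one$ that, for every $b\in\Ec\cup(-\Ec)$, visits $\exp(b)h_1,\dots,\exp(b)h_L$ in this order. Let $X^*$ be given by Lemma~\ref{lem:loops} with $\eps_i=2^{-i}$.

We may work in one chart. Fix $y\in K$ and an integral curve $Y$ in $K$ that starts at $y$. Fix also $a\in\Ec$ and $b=\pm a$. Put $j=|a|$, $\eps=\eps_i$, and $g=\exp(\eps^jb)$. There are times $s_1\leq\dots\leq s_L\leq t_i\leq2\eps^p$ such that
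\[
  X^*_{0s_l}=g\,\delta_\eps h_l\qquad\text{and}\qquad X^*_{s_1s_l}=\delta_\eps h_l.
\]
Let $z:=Y_{s_1}\in K$. As $i\to\infty$, both $f_{\delta_\eps h_l}(z)$ and $f_{g\,\delta_\eps h_l}(y)$ are within $o(\eps^p)$ of $Y_{s_l}$, and hence of each other. Both are linear in $h_l$, so we may replace $h_l$ by any $u\in\Uc_k$. After division by $\eps^k$, we get $f_u(z)=f_{gu}(y)+o(\eps^{p-k})$. For $k\leq N-j$, it follows that
\begin{equation}\label{eq:contingent}
  f_u(z)=f_u(y)\pm\eps^jf_{au}(y)+o(\eps^j).
\end{equation}
The set $\Gamma:=\{\pi_{N-j}f(y):y\in K\}$ is the graph of a continuous function over $K$, so it is locally closed. The formula $V(\pi_{N-j}f(y)):=D_af(y)$ defines a continuous vector field on $\Gamma$. By \eqref{eq:contingent}, both $V$ and $-V$ are contingent to $\Gamma$ everywhere. Nagumo's theorem gives a two-sided solution of $\dot z=V(z)$ through each point of $\Gamma$. Its projection to $K$ is an $a$-curve.
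\end{proof}

\subsection{Existence in \texorpdfstring{$\R^m$}{Rm}}\label{sec:existence}
In this section and the next, $f$ is a rough velocity field on an open set $O\subseteq\R^m$ that is admissible on a locally closed set $K\subseteq O$, and $X$ is a rough path on $[S,T]$. We multiply the control by a constant so that $\|X_{st}\|\leq\omega(s,t)^{1/p}$.

\begin{theorem}\label{thm:existence}
Let $f$ be of class $\Lip^{\beta(q)}$ for some $q\in(p,N+1]$.
\begin{enumerate}[label=(\alph*)]
\item For every compact $Q\subseteq K$, there is $\kappa>0$ such that, whenever $y\in Q$ and $\omega(S',T')\leq\kappa$, there is an integral curve $Y:[S',T']\to K$ with $Y_{S'}=y$.
\item Every integral curve $Y:I\to K$ satisfies
\begin{equation}\label{eq:apriori}
  |f_{e_\tau}(Y_t)-f_{X_{st}e_\tau}(Y_s)|\lesssim\omega(s,t)^{(q-|\tau|)/p},\qquad\tau\in\Fc,\quad(s,t)\in\Delta I.
\end{equation}
\item A concatenation of two $K$-valued integral curves is an integral curve.
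\end{enumerate}
\end{theorem}

We assume the hypothesis of the theorem in the following lemmas and put $\theta:=q/p>1$. For $y,z\in O$, $g\in G$, and $u\in\Uc$, define
\[
  R_u(y,z,g):=f_u(z)-f_{gu}(y).
\]
This is linear in $u$, and
\begin{equation}\label{eq:cocycle}
  R_u(y,z',gh)=R_{hu}(y,z,g)+R_u(z,z',h),\qquad g,h\in G.
\end{equation}
For a linear map $u\mapsto E_u$ on $\Uc$, put $|E|_\eps:=\max_{\tau\in\Fc}\eps^{|\tau|}|E_{e_\tau}|$. Since $\Uc$ is graded,
\begin{equation}\label{eq:shift}
  |u\mapsto E_{hu}|_\eps\lesssim|E|_\eps\qquad\text{if }\|h\|\lesssim\eps.
\end{equation}

Factor $g$ as in Lemma~\ref{lem:factor}. A \emph{$g$-step} from $y\in K$ is a path in $K$ that starts at $y$, follows an $a_1$-curve for the signed time $r_1$, then an $a_2$-curve for the time $r_2$, and so on. Steps need not be unique.

\begin{lemma}\label{lem:step}
For every compact $Q\subseteq K$, there are $\eps_0\in(0,1]$, a constant $C$, and a compact $Q'\subseteq K$ with the following property. If $y\in Q$ and $\|g\|\leq\eps\leq\eps_0$, then a $g$-step from $y$ exists. Every such step stays in $Q'$, has length at most $C\eps$, and has an endpoint $z$ that satisfies
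\[
  |R(y,z,g)|_\eps\leq C\eps^q.
\]
\end{lemma}

\begin{proof}
For small $\rho>0$, the set $Q':=\{z\in K:\dist(z,Q)\leq\rho\}$ is compact, and $a$-curves have bounded speed in it. An $a$-curve that stays in $Q'$ for a bounded time thus has a limit in $Q'$, and by admissibility it can be continued past that limit. Hence a maximal $a$-curve in $K$ exists for as long as it remains in $Q'$. Since $\sum_i|r_i|\lesssim\eps$, all claims except the last hold if $\eps_0$ is small.

Consider one piece $c$ of the step, an $a$-curve with $|a|=j$ that is followed for a time $|r|\lesssim\eps^j$. Let $u$ be a basis element of degree $k$, and let $l$ be the largest integer with $k':=k+lj\leq N$. Then $k'\geq1$ and $j>N-k'$. By \eqref{eq:adm}, the function $f_u\circ c$ has the derivatives $f_{a^iu}\circ c$ for $i\leq l$. Moreover, $\exp(ra)u=\sum_{i\leq l}r^ia^iu/i!$. Therefore
\begin{equation}\label{eq:along}
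  R_u\big(c(0),c(r),\exp(ra)\big)=\mathcal I^l\big[f_{a^lu}(c(\cdot))-f_{a^lu}(c(0))\big](r),
\end{equation}
where $\mathcal I$ denotes integration from $0$. The component $f_{a^lu}$ is of level $k'$. By \eqref{eq:beta}, the right-hand side is bounded by a multiple of
\[
  |r|^{l+\beta_{k'}(q)}\lesssim\eps^{lj+q-k'}=\eps^{q-k}.
\]
The estimates for the $d$ pieces are combined by \eqref{eq:cocycle} and \eqref{eq:shift}.
\end{proof}

The next lemma shows that a weak bound at level zero forces the full bound at all positive levels.

\begin{lemma}\label{lem:levels}
Let $Q$ and $\eps_0$ be as in Lemma~\ref{lem:step}. If $y,z\in Q$, $\|g\|\leq\eps\leq\eps_0$, and $|R_\one(y,z,g)|\leq\eps^N$, then $|R_{e_\tau}(y,z,g)|\lesssim\eps^{q-|\tau|}$ for all $\tau\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $\hat z$ be the endpoint of a $g$-step from $y$. Then $|z-\hat z|\leq\eps^N+C\eps^q\lesssim\eps^N$. For $u=e_\tau$ of degree $k\geq1$, we obtain
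\[
  |R_u(y,z,g)|\leq|R_u(y,\hat z,g)|+|f_u(z)-f_u(\hat z)|\lesssim\eps^{q-k}+\eps^{N\beta_k(q)}.
\]
It remains to apply \eqref{eq:beta} with $j=N$.
\end{proof}

For a function $Y$ defined on any set of times, write $R_u(s,t):=R_u(Y_s,Y_t,X_{st})$, so that $Z=R_\one$. For $s\leq s'\leq t$, identity \eqref{eq:cocycle} gives
\begin{equation}\label{eq:defect}
  Z(s,s',t):=Z(s,t)-Z(s,s')-Z(s',t)=\sum_{\tau\neq\emptyset}X^\tau_{s't}\,R_{e_\tau}(s,s').
\end{equation}
Lemma~\ref{lem:levels} with $\eps=\omega(s,t)^{1/p}$ now yields a constant $C$ such that
\begin{equation}\label{eq:three}
  Y_s,Y_{s'}\in Q\ \text{ and }\ |Z(s,s')|\leq\omega(s,t)\leq\eps_0^p
  \quad\Longrightarrow\quad|Z(s,s',t)|\leq C\omega(s,t)^\theta.
\end{equation}

\begin{lemma}\label{lem:discrete}
For every compact $Q\subseteq K$, there are $\kappa,L>0$ and a compact $Q'\subseteq K$ with the following property. Let $s_0<\dots<s_\mu$ satisfy $\omega(s_0,s_\mu)\leq\kappa$, and let $Y_{s_0}\in Q$. Then $Y_{s_{i+1}}$ can be chosen successively as the endpoint of an $X_{s_is_{i+1}}$-step from $Y_{s_i}$. For every such choice, all $Y_{s_i}$ lie in $Q'$ and
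\begin{equation}\label{eq:discrete}
  |Z(s_i,s_l)|\leq L\,\omega(s_i,s_l)^\theta,\qquad i\leq l.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\rho>0$ so that $Q':=\{z\in K:\dist(z,Q)\leq\rho\}$ is compact. Let $\eps_0$ and $C$ be such that Lemma~\ref{lem:step} and \eqref{eq:three} hold with $Q'$ in the role of $Q$. Put $L:=3C/(1-2^{1-\theta})$. Choose $\kappa\leq\eps_0^p$ such that $L\kappa^{\theta-1}\leq1$ and such that $\kappa+|f_g(y)-y|\leq\rho$ whenever $y\in Q$ and $\|g\|^p\leq\kappa$.

Suppose that $Y_{s_0},\dots,Y_{s_{\nu-1}}\in Q'$, so that $Y_{s_\nu}$ can be chosen. We prove \eqref{eq:discrete} for $i\leq l\leq\nu$ by induction on $l-i$. For $l-i\leq1$, it holds even with the constant $C$, by Lemma~\ref{lem:step}. Otherwise, put $w:=\omega(s_i,s_l)$, and let $j\in\{i,\dots,l-1\}$ be the largest index with $\omega(s_i,s_j)\leq w/2$. Then $\omega(s_{j+1},s_l)\leq w/2$, and
\[
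  Z(s_i,s_l)=Z(s_i,s_j)+Z(s_j,s_{j+1})+Z(s_{j+1},s_l)+Z(s_i,s_j,s_l)+Z(s_j,s_{j+1},s_l).
\]
The last term vanishes if $j+1=l$. Apart from this case, \eqref{eq:three} applies to the last two terms, by the induction hypothesis and $L\kappa^{\theta-1}\leq1$. Thus
\[
  |Z(s_i,s_l)|\leq(2^{1-\theta}L+3C)w^\theta=Lw^\theta.
\]
In particular, $|Z(s_0,s_\nu)|\leq\kappa$. Hence $|Y_{s_\nu}-Y_{s_0}|\leq\rho$ and $Y_{s_\nu}\in Q'$. Induction on $\nu$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
(a) Apply Lemma~\ref{lem:discrete} to the dyadic partitions of $[S',T']$. Along a subsequence, the discrete paths converge in $Q'$ at every dyadic time. The limit satisfies $|Z|\leq L\omega^\theta$, and so it is uniformly continuous. Its continuous extension takes values in $Q'$ and satisfies the same bound.

(b) Take $Q=Y(I)$. On every sufficiently short subinterval, $|Z|\leq\omega\leq\eps_0^p$, so that $|Z(s,s',t)|\leq C\omega(s,t)^\theta$ by \eqref{eq:three}. A partition of $[s,t]$ with $\mu\geq1$ interior points has an interior point $s_i$ with $\omega(s_{i-1},s_{i+1})\leq2\omega(s,t)/\mu$. Removing such points one at a time gives
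\[
  \Big|Z(s,t)-\sum_iZ(s_i,s_{i+1})\Big|\leq C\sum_{\mu\geq1}(2/\mu)^\theta\,\omega(s,t)^\theta.
\]
The sum on the left tends to zero with the mesh, because $Z=o(\omega)$. This proves \eqref{eq:apriori} for $\tau=\emptyset$ on short subintervals, and Lemma~\ref{lem:levels} gives it there for the other $\tau$. By \eqref{eq:cocycle} and \eqref{eq:shift}, if the estimates \eqref{eq:apriori} hold on two adjacent intervals, then they hold on the union. This proves (b), and it proves (c) as well.
\end{proof}

\subsection{Uniqueness in \texorpdfstring{$\R^m$}{Rm}}

\begin{theorem}\label{thm:uniqueness}
Let $f$ be of class $\Lip^\gamma$ with $\gamma_k=1+\beta_k(p)$. Then two integral curves $Y,Y':[S,T]\to K$ with $Y_S=Y'_S$ coincide in a neighborhood of $S$.
\end{theorem}

All components of $f$ are locally Lipschitz, so the results of Section~\ref{sec:existence} hold with $q=N+1$. Accordingly, we put $\theta:=(N+1)/p$. Fix a closed ball $B\subseteq O$ centered at $Y_S$, and a compact neighborhood $Q$ of $Y_S$ in $K$ that lies in the interior of $B$. Decrease the number $\eps_0$ of Lemma~\ref{lem:step} so that steps from $Q$ stay in $B$. After shortening $[S,T]$, we may assume that both curves stay in $Q$ and that $\omega(S,T)\leq\eps_0^p$.

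We need a standard four-point estimate. Let $\phi\in\Lip^{1+\beta}$ with $0\leq\beta\leq1$, and let $y,z,y',z'\in B$ satisfy $|z-y|\leq\lambda$ and $|z'-y'|\leq\lambda$. Then
\begin{equation}\label{eq:four}
  |\phi(z)-\phi(y)-\phi(z')+\phi(y')|\lesssim|z-y-z'+y'|+\lambda^\beta|y-y'|.
\end{equation}
For $\beta=0$, where $\lambda^0=1$, this follows from the Lipschitz property. For $\beta>0$, write $\phi(z)-\phi(z')$ and $\phi(y)-\phi(y')$ as integrals of $D\phi$ over segments, whose corresponding points are at most $\lambda$ apart.

\begin{lemma}\label{lem:step-lip}
Let $y,y'\in Q$ and $\|g\|\leq\eps\leq\eps_0$. If $z$ and $z'$ are the endpoints of $g$-steps from $y$ and $y'$, then
\[
  |z-z'|\lesssim|y-y'|\qquad\text{and}\qquad|R(y,z,g)-R(y',z',g)|_\eps\lesssim\eps^p|y-y'|.
\]
\end{lemma}

\begin{proof}
Corresponding pieces $c$ and $c'$ of the two steps solve the same Lipschitz equation $\dot c=f_a(c)$. Gronwall's lemma, applied piece by piece, gives
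\[
  |c(r)-c'(r)|\lesssim|y-y'|,\qquad|c(r)-c(0)-c'(r)+c'(0)|\lesssim|r|\,|y-y'|.
\]
Subtract the identities \eqref{eq:along} for $c$ and $c'$, and apply \eqref{eq:four} to $f_{a^lu}$ with $\lambda\lesssim|r|$. By \eqref{eq:beta}, the difference is bounded by a multiple of
\[
  |r|^{l+\beta_{k'}(p)}|y-y'|\lesssim\eps^{p-k}|y-y'|.
\]
The pieces are again combined by \eqref{eq:cocycle} and \eqref{eq:shift}.
\end{proof}

Let $R'$ and $Z'$ be the remainders of $Y'$, and put $\bar R:=R-R'$ and $\bar Z:=Z-Z'$.

\begin{lemma}\label{lem:log}
Let $l\geq1$, and let $J\subseteq[S,T]$ be an interval on which $|Y-Y'|\leq2^{-l}$. Then $|\bar Z(s,t)|\lesssim l\,2^{-l}\omega(s,t)$ on $\Delta J$, with a constant independent of $l$ and $J$.
\end{lemma}

\begin{proof}
Let $(s,t)\in\Delta J$, $\eps=\omega(s,t)^{1/p}$, and $g=X_{st}$. If $\eps=0$, then $\bar R(s,t)=0$ by \eqref{eq:apriori}. Otherwise, let $z$ and $z'$ be the endpoints of $g$-steps from $Y_s$ and $Y'_s$, and put $E:=R(Y_s,z,g)-R(Y'_s,z',g)$. Then
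\[
  \bar R_u(s,t)=E_u+f_u(Y_t)-f_u(z)-f_u(Y'_t)+f_u(z').
\]
For $u=\one$, this and Lemma~\ref{lem:step-lip} give $|Y_t-z-Y'_t+z'|\lesssim|\bar Z(s,t)|+2^{-l}\eps^p$. By Lemma~\ref{lem:step} and \eqref{eq:apriori}, both $|Y_t-z|$ and $|Y'_t-z'|$ are $O(\eps^{N+1})$. For a basis element $u$ of degree $k\geq1$, estimates \eqref{eq:four} and \eqref{eq:beta} therefore yield
\begin{equation}\label{eq:Rbar}
  |\bar R_u(s,t)|\lesssim|\bar Z(s,t)|+2^{-l}\big(\eps^{p-k}+\eps^{(N+1)\beta_k(p)}\big)\lesssim|\bar Z(s,t)|+2^{-l}\eps^{p-k}.
\end{equation}

For $0<w\leq1$, put
\[
  F(w):=w^{-1}\sup\{|\bar Z(s,t)|:(s,t)\in\Delta J,\ \omega(s,t)\leq w\}.
\]
If $\omega(s,t)\leq w$, choose $s'\in[s,t]$ with $\omega(s,s')=\omega(s',t)$. Both values are then at most $w/2$. By \eqref{eq:defect} and \eqref{eq:Rbar},
\[
  |\bar Z(s,t)|\leq(1+Cw^{1/p})|\bar Z(s,s')|+|\bar Z(s',t)|+C2^{-l}w.
\]
Hence $F(w)\leq(1+Cw^{1/p})F(w/2)+C2^{-l}$. The product $\prod_{i\geq0}(1+C2^{-i/p})$ converges, and $F(w)\lesssim w^{\theta-1}$ by \eqref{eq:apriori}. After $i$ iterations, we thus have
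\[
  F(w)\lesssim2^{-i(\theta-1)}+i\,2^{-l}.
\]
The choice $i=\lceil l/(\theta-1)\rceil$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
Suppose that $Y\neq Y'$ somewhere on the shortened interval. For all large $l$, there is a first time $T_l$ at which $|Y-Y'|=2^{-l}$, and $T_{l+1}<T_l$. Put $w_l:=\omega(T_{l+1},T_l)$. The increment of $Y-Y'$ over $[s,t]$ equals
\[
  \bar Z(s,t)+\sum_{\tau\neq\emptyset}X^\tau_{st}\big(f_{e_\tau}(Y_s)-f_{e_\tau}(Y'_s)\big).
\]
Lemma~\ref{lem:log} on $[T_{l+1},T_l]$ gives $2^{-l-1}\lesssim2^{-l}(lw_l+w_l^{1/p})$. It follows that $w_l\gtrsim1/l$, which contradicts $\sum_lw_l\leq\omega(S,T)$.
\end{proof}

\subsection{Existence and uniqueness on manifolds}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $p\in[1,\infty)$ and $N=\lfloor p\rfloor$. Let $K$ be a locally closed subset of a manifold $M$, for instance $K=M$. Let $f$ be a rough velocity field on $M$ of class $\Lip^\gamma$, where
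\[
  \gamma_k>\frac{p-k}{N+1-k},\qquad k=1,\dots,N.
\]
The following statements are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item The field $f$ is admissible on $K$.
\item For every rough path $X$ of regularity $p$ on an interval $[S,T]$ and every $y\in K$, there are $\rho>0$ and an integral curve $Y:[S,S+\rho]\to K$ with $Y_S=y$.
\item Statement (2) holds for the single rough path $X^*$ of Theorem~\ref{thm:necessity}.
\end{enumerate}
If they hold, then so do the following.
\begin{enumerate}[label=(\alph*)]
\item If $K\cap\supp f$ is compact, then $Y$ can be chosen to be defined on all of $[S,T]$.
\item If $\gamma_k\geq1+(p-k)/(N+1-k)$ for all $k$, then two $K$-valued integral curves on the same interval, with the same driver and initial point, are equal.
\item If $\gamma_N\geq1$, then every $K$-valued integral curve satisfies $|Z(s,t)|\lesssim\omega(s,t)^{(N+1)/p}$ on each compact interval that it maps into a chart.
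\end{enumerate}
\end{theorem}

\begin{proof}
If $q>p$ is close to $p$, then $f$ is of class $\Lip^{\beta(q)}$. So (1) implies (2), by Theorem~\ref{thm:existence}(a) applied in a chart. Clearly (2) implies (3), and (3) implies (1) by Theorem~\ref{thm:necessity}.

For (a), cover $K\cap\supp f$ by finitely many compact subsets of $K$, each contained in a chart. By Theorem~\ref{thm:existence}(a) and the uniform continuity of $\omega$, there is an existence time that works for all initial times and all initial points in $K\cap\supp f$. From the other points of $K$, the constant path is an integral curve. By Theorem~\ref{thm:existence}(c), finitely many of these curves can be concatenated to cover $[S,T]$.

For (b), let $s$ be the supremum of the times up to which the two curves agree. They agree at $s$ by continuity. Theorem~\ref{thm:uniqueness}, applied in a chart at time $s$, shows that $s$ is the right endpoint of the interval. Finally, (c) is Theorem~\ref{thm:existence}(b) with $q=N+1$.
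\end{proof}

\begin{remark}
If the vector fields in Example~\ref{ex:classical} belong to $\Lip^\lambda$ with $\lambda>N-1$, then one can take $\gamma_k=\lambda+1-k$. Since $p-k\geq\beta_k(p)$, Theorem~\ref{thm:main} contains existence for $\lambda>p-1$ and uniqueness for $\lambda=p$, for all branched drivers.
\end{remark}

\subsection{Sharpness}

\begin{theorem}\label{thm:sharp}
Let $n\geq2$, $\gamma_1\geq\dots\geq\gamma_N>0$, and $k\in\{1,\dots,N\}$.
\begin{enumerate}[label=(\alph*)]
\item If $\gamma_k\leq\beta_k(p)$, then there are an admissible field of class $\Lip^\gamma$ on $\R^3$ and a rough path for which no integral curve exists on any interval of positive length, whichever control is used.
\item If $\gamma_k<1+\beta_k(p)$, then there are an admissible field of class $\Lip^\gamma$ on $\R^2$ and a rough path for which two different integral curves start at the origin.
\end{enumerate}
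\end{theorem}

Both examples couple the level $k$ with the complementary level $j:=N+1-k$. Let $\lambda^\alpha_i$ be the tree without branching that has $i$ vertices, all labeled $\alpha$, and let $\lambda_0^\alpha=\emptyset$. The coproduct of $\lambda_i^\alpha$ is $\sum_l\lambda^\alpha_l\otimes\lambda^\alpha_{i-l}$. Hence the map
\[
  g\mapsto\log\sum_{i=0}^Ng^{\lambda^\alpha_i}\,\mathsf t^i\mod\mathsf t^{N+1}
\]
turns products in $G$ into sums. Let $\xi\in A$ be its coefficient of $\mathsf t^j$ for $\alpha=1$, and let $\eta\in A$ be its coefficient of $\mathsf t^k$ for $\alpha=2$. These are additive functions on $G$, homogeneous of degrees $j$ and $k$. They equal $\lambda^1_j$ and $\lambda^2_k$ up to products of trees. Put $a:=e_{\lambda^1_j}$ and $b:=e_{\lambda^2_k}$. Then $D_a\xi=D_b\eta=1$, and all other derivatives of $\xi$ and $\eta$ along elements of $\Ec$ vanish.

Since $j+k>N$, we have $ab=ba=0$. If $x^1$ and $x^2$ are real paths that are H\"older with exponents $j/p$ and $k/p$, then
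\begin{equation}\label{eq:driver}
  X_{st}:=\exp\big((x^1_t-x^1_s)a+(x^2_t-x^2_s)b\big)
\end{equation}
is therefore a rough path with control $t-s$. It satisfies $\xi(X_{st})=x^1_t-x^1_s$ and $\eta(X_{st})=x^2_t-x^2_s$.

Given a continuous function $v(w,z)$, put $v_1:=v$, $v_{l+1}:=(\partial_zv_l)\,v$, and
\begin{equation}\label{eq:field}
  f(w,z):=\Big(w+\xi,\ z+\sum_{1\leq l\leq N/k}\frac{v_l(w,z)}{l!}\,\eta^l\Big).
\end{equation}
If the derivatives needed here exist and are continuous, then $f$ is admissible. Indeed, $r\mapsto(w+r,z)$ is an $a$-curve, because $D_af=(1,0)$ and $\pi_{N-j}=\pi_{k-1}$ removes all terms that contain $\eta$. The curves with constant $w$ and $\dot z=v(w,z)$ are $b$-curves, because $D_b\eta^l=l\eta^{l-1}$. For the other elements of $\Ec$, constant curves satisfy \eqref{eq:adm}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) Put $\beta:=\beta_k(p)$. Then $0<\beta<1$, $k<p$, and $j\beta+k=p$.

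We use a simple property of lacunary series. Let $0<\alpha<1$, let $\mu_l>0$ satisfy $\mu_{l+1}/\mu_l\to0$, let $\psi$ be bounded and Lipschitz, and put $W(r):=\sum_l\mu_l^\alpha\psi(r/\mu_l)$. The increment of the $l$th term between $r$ and $r'$ is $O(\mu_l^\alpha\min\{1,|r'-r|/\mu_l\})$. So $W$ is $\alpha$-H\"older. Moreover, uniformly for $|r'-r|\leq3\mu_l$, the increment of $W$ differs from that of its $l$th term by $o(\mu_l^\alpha)$.

With $\eps_l:=2^{-l^2}$, define
\[
  v(w):=\sum_l\eps_l^{j\beta}e^{\mathrm iw/\eps_l^j},\qquad
  x^1_t:=\sum_l\eps_l^j\cos(\pi t/\eps_l^p),\qquad
  x^2_t:=\sum_l\eps_l^k\cos(\pi t/\eps_l^p),
\]
except that $x^1_t:=2t$ if $j=p$. Let $X$ be given by \eqref{eq:driver} on $[0,1]$. On $\R\times\mathsf C=\R^3$, the field \eqref{eq:field} is $(w+\xi,z+v(w)\eta)$. Its only non-constant components of positive level are at level $k$, and they are $\beta$-H\"older. So it is of class $\Lip^\gamma$.

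Suppose that $(w,z)$ is an integral curve on an interval $I$ of positive length, for some control $\omega$. The increments of $w-x^1$ are $o(\omega)$, so this function is constant. The second component of $Z(s,s',t)$ is $(v(w_{s'})-v(w_s))(x^2_t-x^2_{s'})$. Let $s<s'<t$ be consecutive points of the grid $\eps_l^p\mathsf Z$ in $I$. Uniformly as $l\to\infty$,
\[
  |w_{s'}-w_s|\sim2\eps_l^j,\qquad|v(w_{s'})-v(w_s)|\sim2\sin(1)\,\eps_l^{j\beta},\qquad|x^2_t-x^2_{s'}|\sim2\eps_l^k.
\]
Hence $|Z(s,s',t)|\geq2\eps_l^p=t-s$ for large $l$. Sum this over non-overlapping intervals $[s,t]$ that cover at least half of $I$. The sum is bounded away from zero. On the other hand, it tends to zero by $Z=o(\omega)$ and superadditivity. This is a contradiction.

(b) Suppose first that $\beta_k(p)=0$, so that $k=N=p$ and $\gamma_N<1$. Take $v=|z|^{\gamma_N}$, $x^1=0$, and $x^2_t=t$. Every solution of $\dot z=|z|^{\gamma_N}$ gives an integral curve $(0,z)$, and there are several with $z_0=0$.

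Otherwise, choose $\beta\in(0,\beta_k(p))$ with $1+\beta\geq\gamma_k$. Let $\chi$ be smooth and compactly supported, with $\chi=1$ on $[0,1]$. Put
\[
  v(w,z):=wz^\beta\chi(w/z)\quad\text{for }z>0,\qquad v(w,z):=0\quad\text{for }z\leq0.
\]
Each $v_l$ is smooth away from the origin and positively homogeneous of degree $1+l\beta$, so it belongs to $\Lip^{1+\beta}$. These functions occur only at levels $k$ and higher. Thus \eqref{eq:field} is an admissible field of class $\Lip^\gamma$ with locally Lipschitz components.

Since $k+j\beta<p$, we can fix $p'\in(k+j\beta,p)$. Apply Lemma~\ref{lem:loops} with $\eps_i:=i^{-1/p'}$ to the loop $\exp(r_1a+r_2b)$, where $(r_1,r_2)$ runs around the square with successive corners $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$. We obtain a driver of the form \eqref{eq:driver}, in which the $i$th loop is a rectangle with sides $\eps_i^j$ and $\eps_i^k$. The path $(x^1,0)$ has $Z=0$, so it is an integral curve.

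For the second curve, put
\[
  z_t:=\Big((1-\beta)\int_0^tx^1\,\mathrm dx^2\Big)^{1/(1-\beta)}.
\]
The integral is non-decreasing, and the $i$th loop contributes $\eps_i^{N+1}$ to it. So $z$ is continuous, $z_0=0$, and $z_t>0$ for $t>0$. During the $i$th loop,
\[
  z_t^{1-\beta}\geq(1-\beta)\sum_{l>i}\eps_l^{N+1}\gtrsim i\,\eps_i^{N+1}=\eps_i^{N+1-p'}.
\]
Since $N+1-p'<j(1-\beta)$, we get $z_t\geq\eps_i^j\geq x^1_t\geq0$ for all large $i$. Restrict the driver to these loops. For $t>0$, we then have
\[
  \mathrm dz=x^1z^\beta\,\mathrm dx^2=v(x^1,z)\,\mathrm dx^2.
\]
Thus $(x^1,z)$ follows an $a$-curve or a $b$-curve along each side of each rectangle. Given $0<s<t$, partition $[s,t]$ at the finitely many corners. The values of $(x^1,z)$ on this partition are successive endpoints of steps. Apply Lemma~\ref{lem:discrete} with $K=\R^2$, $q=N+1$, and $Q$ the range of $(x^1,z)$. It gives $|Z(s,t)|\lesssim(t-s)^{(N+1)/p}$ for small $t-s$, uniformly in $s>0$. By continuity, the bound holds for $s=0$ too. So $(x^1,z)$ is a second integral curve.
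\end{proof}

Admissibility cannot be omitted from the uniqueness statement either, even for linear fields.

\begin{example}
Let $n\geq2$ and $2<p'<p$. Let $\zeta$ be the two-vertex tree with leaf $1$ and root $2$, and consider $f(z):=z+z\zeta$ on $\R$. Denote the first-level coordinates on $G$ by superscripts $1$ and $2$. Apply Lemma~\ref{lem:loops} with $\eps_i=i^{-1/p'}$ to a loop with $\ell^\zeta=0$ and $\int_0^1\ell^1\,\mathrm d\ell^2=-1$. Then $X^\zeta_{st}=-x^1_s(x^2_t-x^2_s)$. Put $z_0:=0$ and $z_t:=\exp\int_t^{t_1}x^1\,\mathrm dx^2$ for $t>0$.

On the $i$th loop, $z\lesssim\exp(-ci^{1-2/p'})$ for some $c>0$, while $t$ is of order $i^{1-p/p'}$. Thus $z_t$ vanishes faster than any power of $t$ as $t\to0$, whereas the Lipschitz constant of $x$ on $[t/2,t]$ grows only polynomially in $1/t$. For $s\geq t/2$, it follows that
\[
  Z(s,t)=-\int_s^t(z_rx^1_r-z_sx^1_s)\,\mathrm dx^2_r=O((t-s)^2).
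\]
For $s<t/2$, we have $|Z(s,t)|\lesssim z_s+z_t\lesssim(t-s)^2$. Hence $z$ and the zero path are different integral curves that start at $0$.
\end{example}

\section{Invariance of closed sets for RDEs}\label{sec:inv}

A set is \emph{invariant} for a field and a driver if every integral curve that starts in the set remains in it. Contingency is preserved by changes of coordinates, so it makes sense on a manifold. If $K$ is an embedded submanifold of $M$, then $R^N_nK\subseteq R^N_nM$ consists of the rough velocities whose normal coordinates vanish in a slice chart.

\begin{theorem}\label{thm:invariance}
Let $f$ be an admissible rough velocity field on $M$ of class $\Lip^\gamma$ with $\gamma_k\geq1+\beta_k(p)$ for all $k$. For a closed set $K\subseteq M$, the following statements are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item For all $y\in K$ and $a\in\Ec$, both $f_a(y)$ and $-f_a(y)$ are contingent to $K$ at $y$.
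\item The field $f$ is admissible on $K$.
\item The set $K$ is invariant for every rough path of regularity $p$.
\item The set $K$ is invariant for $X^*$.
\end{enumerate}
If $K$ is a properly embedded submanifold, then they are also equivalent to $f(K)\subseteq R^N_nK$.
\end{theorem}

\begin{proof}
Assume (1). By Nagumo's theorem, the equation $\dot c=f_a(c)$ has a two-sided local solution in $K$ through each $y\in K$. Since $f_a$ is locally Lipschitz, this solution coincides with the $a$-curve through $y$. This gives (2).

Assume (2), and let $Y:[S,T]\to M$ be an integral curve with $Y_S\in K$. Put $s:=\sup\{t:Y([S,t])\subseteq K\}$. Then $Y_s\in K$, as $K$ is closed. If $s<T$, then Theorem~\ref{thm:main} provides a $K$-valued integral curve that starts from $Y_s$ at time $s$. It coincides with $Y$ by Theorem~\ref{thm:main}(b) applied to the set $M$. This contradicts the choice of $s$, so (3) holds.

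Clearly (3) implies (4). If (4) holds, then the integral curves driven by $X^*$ that start in $K$ exist locally and stay in $K$. By Theorem~\ref{thm:necessity}, each $y\in K$ lies on a two-sided $a$-curve in $K$. Its velocity at $y$ is $f_a(y)$, which proves (1).

Finally, let $K$ be a properly embedded submanifold and work in a slice chart. If $f(K)\subseteq R^N_nK$, then every $f_a$ is tangent to $K$, so (1) holds. Conversely, assume (2). The normal coordinates of $f_u$ vanish on $K$ for $u=\one$. Differentiation along $a$-curves in $K$ shows that this property passes from a homogeneous $u$ to $au$. By Lemma~\ref{lem:factor}, products of elements of $\Ec$ span a space that contains $G$, so they span $\Uc$. Hence $f(K)\subseteq R^N_nK$.
\end{proof}

\section{Concluding remark}

For $n\geq2$, Theorems~\ref{thm:main} and~\ref{thm:sharp} decide existence and uniqueness in every class $\Lip^\gamma$ and for every $p\geq1$. The thresholds refer to the class of all branched drivers, and they may be lower for a particular driver or for geometric drivers only. Moduli of continuity finer than the H\"older scale are not studied here. In particular, for integer $p\geq2$ every positive exponent at the top level suffices for existence, but we do not decide whether mere continuity does.

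\end{document}
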